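\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[A 1d quadratic Schr\"odinger model with additive noise]{An elementary renormalization of the 1d quadratic Schr\"odinger equation with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the renormalization theorem of Deya, Fukuizumi and Thomann for the equation
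\[
(i\partial_t-\Delta)u=\lambda|u|^2+\dot B,\qquad u(0)=0,\qquad x\in\T,
\]
driven by a fractional noise with $\frac74<2H_0+H_1<2$. One integration by parts and Young's inequality replace Bourgain spaces and random operators, and a single second-order random object is needed.

The theorem asserts the existence of two counterterms. We keep the Wick constant of the original paper but change the linear counterterm. A change is necessary: we show in an appendix that the solutions do not converge with the formula proposed there.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General considerations}

This paper is concerned with the model
\begin{equation}\label{model}
(i\partial_t-\Delta)u=\lambda|u|^2+\dot B,\qquad u(0)=0,\qquad t\in\R,\ x\in\T=\R/2\pi\Z,
\end{equation}
where $\lambda=\pm1$ and $\dot B$ is a real space-time fractional noise whose indexes satisfy
\begin{equation}\label{hurst}
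\tfrac12<H_0<1,\qquad \tfrac14<H_1<1,\qquad \tfrac74<2H_0+H_1<2 .
\end{equation}
In this range the solution $\Psi$ of the linear equation is not a function, and $|u|^2$ has to be renormalized.

The usual starting point is the expansion $u=\Psi+\text{remainder}$ of Bourgain \cite{Bo} and Da Prato--Debussche \cite{DD}. For the nonlinearity $|u|^2$, Liu \cite{Liu} carried it out on $\T^2$ with random initial data, after subtracting the solution-dependent term $\int|u|^2$. Deya, Fukuizumi and Thomann \cite{DFT} asked for counterterms built from the noise alone. Their argument takes place in Bourgain spaces, where it constructs the full second Picard iterate and two random operators; see also \cite{De}. We prove their main theorem \cite[Theorem 1.2]{DFT} in the following quantitative form.

\begin{theorem}\label{main}
Assume \eqref{hurst}, and let $\dot B^{(n)}$ be the approximation of $\dot B$ used in \cite{DFT} and recalled in Section \ref{sec:noise}. There are sequences $(\Lambda^{(n)})_{n\ge1}$ and $(\sigma^{(n)})_{n\ge1}$ with the following properties.

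\smallskip\noindent
$(i)$ Each $\Lambda^{(n)}$ is a random function of $t\in\R$, and each $\sigma^{(n)}$ is a deterministic function of $t\in\R$.

\smallskip\noindent
$(ii)$ $\Lambda^{(n)}$ is a polynomial functional of $\dot B^{(n)}$, and $\sigma^{(n)}$ is computed from the covariance of $\dot B^{(n)}$.

\smallskip\noindent
$(iii)$ Almost surely there is $T_0>0$ such that the classical solutions of
\begin{equation}\label{ren}
(i\partial_t-\Delta)u^{(n)}=\lambda\big[\overline{u^{(n)}}-\Lambda^{(n)}\big]u^{(n)}-\sigma^{(n)}+\dot B^{(n)},\qquad u^{(n)}(0)=0,
\end{equation}
exist on $[-T_0,T_0]$ and converge in $C([-T_0,T_0];H^{-\alpha}(\T))$ for every $\alpha>2-(2H_0+H_1)$.

\smallskip\noindent
$(iv)$ Their limit satisfies $u-\Psi\in C([-T_0,T_0];H^{1/2}(\T))$.
\end{theorem}

Changing the signs of $u^{(n)},\Lambda^{(n)},\sigma^{(n)},\dot B^{(n)}$ changes the sign of $\lambda$, so we take $\lambda=1$ from now on.

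Items $(iii)$ and $(iv)$ contain the conclusions of the refined statement \cite[Theorem 2.15]{DFT}, where $u-\Psi$ is placed in $H^s$ for $s<2H_0+H_1-\frac32$. That statement also prescribes the counterterms, in terms of the linear solution $\Psi^{(n)}$ driven by $\dot B^{(n)}$. We use the same function $\sigma^{(n)}(t)$, given in \eqref{psi} below.\footnote{The display in \cite[Theorem 2.15]{DFT} writes $\sigma^{(n)}$ with a dependence on $x$. We follow the $x$-independent definition, to which that statement refers and which \cite[Theorem 1.2]{DFT} requires.} We do not use the same $\Lambda^{(n)}$, because with that choice the statement is false.

\begin{theorem}\label{fail}
Assume \eqref{hurst}, and take $\Lambda^{(n)}=\int_\T\overline{\Psi^{(n)}}$ and $\sigma^{(n)}$ as in \eqref{psi}. There is a deterministic sequence $t_n\to0$ such that, almost surely, for every $K>0$ and all large $n$, the classical solution of \eqref{ren} either does not exist on $[0,t_n]$ or satisfies $\sup_{[0,t_n]}|\int_\T u^{(n)}|>K$.
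\end{theorem}

The proof of Theorem \ref{main} does not use Theorem \ref{fail}, and neither proof uses a result of \cite{DFT}.

\begin{remark}
The obstruction is the product of $\Psi$ with the conjugate mean of the remainder, which is resonant. Liu pointed out this term as a difficulty in \cite[Remark 1.2]{Liu}. In \cite{DFT} it is part of the second operator of Proposition 2.11, whose proof is omitted as similar to that of the first; see Remark \ref{rk:gap}. It triggers an instability of the mean, the mode which is also responsible for blow-up in the deterministic equation \cite{FG}.
\end{remark}

\begin{remark}
Our $\Lambda^{(n)}$ is the conjugate mean of a Picard iterate of finite order, and the choice of \cite{DFT} is the iterate of order zero. It is thus computed from $\dot B^{(n)}$ by finitely many products and integrations, without solving an equation. Its degree grows with $n$, however, and it converges to $\int_\T\overline u$.
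\end{remark}

\begin{remark}
The tools are classical. The integration by parts is a normal form reduction in the sense of Shatah \cite{Sh} and Babin--Ilyin--Titi \cite{BIT}. Oh and Stefanov \cite{OS} used such a reduction for periodic quadratic interactions with mean zero, and a recent stochastic version is in \cite{GOSW}. Young integration was applied to dispersive equations in \cite{CG}, and the norm \eqref{star} is close in spirit to the irregularity norms of \cite{CaG}.
\end{remark}

\subsection{Reformulation and strategy}

We write $\int_\T=\frac1{2\pi}\int_0^{2\pi}$, $f_k=\int_\T e^{-ikx}f$ and $\jb x=(1+x^2)^{1/2}$. Functions on $\T$ are identified with their Fourier coefficients. The index $n$ is omitted when it is fixed. Put $a_k=e^{-ik^2t}u_k$ and $\psi_k=e^{-ik^2t}\Psi_k$, and define $\sigma$, so that
\begin{equation}\label{psi}
\psi_k(t)=-i\int_0^te^{-ik^2r}\dot B^{(n)}_k(r)\,dr,\qquad \sigma(t)=\sum_{k\ne0}\E|\psi_k(t)|^2 .
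\end{equation}
Since $(k+j)^2-j^2-k^2=2kj$, equation \eqref{ren} becomes
\begin{equation}\label{mild}
a=\psi+\cQ(a)-i\int_0^{\cdot}(\overline{a_0}-\Lambda)\,a\,dr,\qquad
\cQ(a)_k=-i\int_0^\cdot\Big(\sum_{j\ne0}e^{2ikjr}a_{k+j}\overline{a_j}-\sigma\1_{k=0}\Big)dr .
\end{equation}
The operator $\cQ$ maps $C(\R;\ell^1)$ to $C^1(\R;\ell^1)$, and we shall see that $\psi^{(n)}\in C(\R;\ell^1)$. We can therefore set
\begin{equation}\label{picard}
z^{n,0}=0,\qquad z^{n,N+1}=\cQ^{(n)}\big(\psi^{(n)}+z^{n,N}\big),\qquad
\Lambda^{(n)}=\overline{\psi^{(n)}_0+z_0^{n,N_n}},\qquad N_n=16^n .
\end{equation}
Items $(i)$ and $(ii)$ of Theorem \ref{main} hold by construction. The rest is proved in two steps.

\smallskip
\emph{Step 1.} The iterates converge geometrically, uniformly in $n$. For $k\neq0$ every term of $\cQ(a)_k$ oscillates, and one integration by parts makes this part summable in $k$. For $k=0$ we only need the Wick square of $\psi$.

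\smallskip
\emph{Step 2.} With $\Lambda^{(n)}$ as above, $\psi^{(n)}+z^{n,N_n}$ solves \eqref{mild} up to an error of order $2^{-N_n}$. This is small enough for Gronwall's lemma in $\ell^1$.

\section{Main results}

\subsection{The noise and its approximation}\label{sec:noise}

Let $D_n=\{|\xi|\le4^n,\ |\eta|\le2^n\}$. The field $\dot B^{(n)}$ is obtained by restricting the harmonizable representation of $\dot B$ to $D_n$. It is a smooth, real, centered Gaussian field on $\R^2$ with
\begin{equation}\label{cov}
\E\big[\dot B^{(n)}(t,x)\dot B^{(n)}(t',x')\big]=\int_{D_n}e^{i\xi(t-t')+i\eta(x-x')}d\mu,\qquad
d\mu=c_H^2\,|\xi|^{1-2H_0}|\eta|^{1-2H_1}d\xi\,d\eta .
\end{equation}
The fields $\dot B^{(1)},\dot B^{(2)}-\dot B^{(1)},\dots$ are independent. As in \cite{DFT}, we pass to $\T$ by restricting to $0\le x<2\pi$. This creates a jump at $x=0$, so a classical solution means a solution in $C_tH^2\cap C^1_tL^2$.

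\subsection{Stochastic elements}

Set
\[
\theta=2H_0+H_1-\tfrac32\in(\tfrac14,\tfrac12),\qquad \kappa=H_0-\tfrac12\in(0,\tfrac12).
\]
By \eqref{hurst}, $2(H_0+H_1)>\frac74+\frac14$, that is, $\theta>\kappa$. Choose $\vartheta$ and then $\gamma$ such that
\begin{equation}\label{param}
\max(\kappa,\tfrac14)<\vartheta<\theta,\qquad \tfrac12<\gamma<\min(2\vartheta,H_0),\qquad 2\gamma-1<\theta-\vartheta .
\end{equation}
Then $\gamma+\vartheta<1$ and $\rho:=1-\kappa+\vartheta>1$.

Let $I$ be a compact interval with $0\in I\subset[-T,T]$, where $T\le1$. Denote by $[f]_\gamma$ the H\"older seminorm on $I$. For $f\in C^1(I)$ with $f(0)=0$, put
\begin{equation}\label{star}
|f|_*=\sup_{m\in\Z}\ \jb m^{-\kappa}\Big[\int_0^\cdot e^{imr}f'(r)\,dr\Big]_\gamma .
\end{equation}
Clearly
\begin{equation}\label{triv}
[f]_\gamma\le|f|_*\lesssim T^{1-\gamma}\|f'\|_\infty,\qquad \|f\|_\infty\le T^\gamma|f|_* .
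\end{equation}
For sequences $a=(a_k)_{k\in\Z}$ of such functions, put
\[
\|a\|=\sup_k\jb k^\vartheta|a_k|_*,\qquad \|a\|_\rho=\sup_k\jb k^\rho\|a_k\|_\infty,\qquad \tn a=\|a\|+\|a\|_\rho .
\]
The only second-order object is
\[
V^{(n)}(s,t)=\sum_{k\ne0}\Big(\psi_k^{(n)}(s)\overline{\psi_k^{(n)}(t)}-\E\big[\psi_k^{(n)}(s)\overline{\psi_k^{(n)}(t)}\big]\Big).
\]
Theorem \ref{main} uses only its diagonal $V^{(n)}(t):=V^{(n)}(t,t)$.

\begin{proposition}\label{prop:sto}
The following hold almost surely.

\noindent$(i)$ The sequence $(\psi^{(n)})$ is bounded and Cauchy for the norm $\|\cdot\|$ on $I=[-1,1]$.

\noindent$(ii)$ The sequence $(V^{(n)})$ converges uniformly on $[-1,1]^2$.

\noindent$(iii)$ Each $\psi^{(n)}$ lies in $C(\R;H^2)$, and $A_n:=\sup_{|t|\le1}\|\psi^{(n)}(t)\|_{\ell^1}=o(16^n)$.
\end{proposition}

\subsection{The oscillating product}

Define $\cN(a,b)_0=0$ and
\[
\cN(a,b)_k=-i\sum_{j\ne0}\int_0^\cdot e^{2ikjr}a_{k+j}\overline{b_j}\,dr\qquad(k\ne0).
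\]

\begin{proposition}\label{prop:bil}
Let $a,b\in C(I;\ell^1)$ have $C^1$ components vanishing at $0$. Then
\[
\|\cN(a,b)\|\lesssim T^\gamma\|a\|\,\|b\|,\qquad \|\cN(a,b)\|_\rho\lesssim T^{2\gamma}\|a\|\,\|b\| .
\]
\end{proposition}

\subsection{Convergence of the renormalized solutions}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the iterates.} Let $K\ge1$ be an almost surely finite bound for all the $\|\psi^{(n)}\|$ and $\|V^{(n)}\|_\infty$, and work on $I=[-T,T]$. The map $\Phi_n(z)=\cQ^{(n)}(\psi^{(n)}+z)$ is given by
\[
\Phi_n(z)_k=\cN(\psi+z,\psi+z)_k\quad(k\ne0),\qquad
\Phi_n(z)_0=-i\int_0^\cdot\Big(V+\sum_{j\ne0}\big(2\operatorname{Re}(\psi_j\overline{z_j})+|z_j|^2\big)\Big)dr .
\]
We estimate the first expression by Proposition \ref{prop:bil}. For the second we use \eqref{triv} and the bound $\sum_j|a_j||z_j|\lesssim\|a\|\,\|z\|_\rho$. For $\tn z,\tn{\tilde z}\le1$, bilinearity gives
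\[
\tn{\Phi_n(z)}\le CT^{1-\gamma}K^2,\qquad
\tn{\Phi_n(z)-\Phi_{n'}(\tilde z)}\le CT^{1-\gamma}K\big(\tn{z-\tilde z}+d_{n,n'}\big),
\]
where $d_{n,n'}=\|\psi^{(n)}-\psi^{(n')}\|+\|V^{(n)}-V^{(n')}\|_\infty$. Fix $T$ with $CT^{1-\gamma}K^2\le\frac12$. By induction on $N$,
\begin{equation}\label{iter}
\tn{z^{n,N}}\le1,\qquad \tn{z^{n,N+1}-z^{n,N}}\le2^{-N},\qquad \tn{z^{n,N}-z^{n',N}}\le d_{n,n'} .
\end{equation}
By Proposition \ref{prop:sto}, the sequence $(z^{n,N_n})_n$ is therefore Cauchy for $\|\cdot\|_\rho$. Since $\rho>1$, it converges in $C(I;\ell^1\cap H^{1/2})$ to some $z$.

\smallskip
\emph{Step 2: the classical solutions.} For fixed $n$, \eqref{mild} is an ordinary differential equation for $a-\psi$ in the algebra $H^2$, so it has a unique maximal classical solution $a$. As $\|fg\|_{H^2}\lesssim\|f\|_{\ell^1}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{\ell^1}$, this solution continues as long as $\|a(t)\|_{\ell^1}$ stays bounded.

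Put $N=N_n$, $b=\psi+z^{n,N}$ and $e=a-b$. Since $\Lambda=\overline{b_0}$ and $\cQ(b)=z^{n,N+1}$,
\[
e=\big(z^{n,N+1}-z^{n,N}\big)+\cQ(a)-\cQ(b)-i\int_0^\cdot\overline{e_0}\,a\,dr .
\]
On any interval in $I$ around $0$ where $\|e\|_{\ell^1}\le1$, both $\|a\|_{\ell^1}$ and $\|b\|_{\ell^1}$ are at most $A_n+C$. There, by \eqref{iter},
\[
\|e(t)\|_{\ell^1}\le C2^{-N_n}+3(A_n+C)\Big|\int_0^t\|e(r)\|_{\ell^1}dr\Big|,
\]
and so $\|e(t)\|_{\ell^1}\le C2^{-N_n}\exp(3(A_n+C))$. This bound tends to $0$ because $A_n=o(N_n)$. By continuity, for large $n$ the solution exists on all of $I$, and $a^{(n)}-\psi^{(n)}\to z$ in $C(I;\ell^1)$. Choose $T_0\le T$ so that the finitely many other solutions also exist on $[-T_0,T_0]$.

Finally, apply Proposition \ref{prop:sto}$(i)$ along a sequence of parameters $\vartheta\uparrow\theta$. It shows that $\psi^{(n)}$ converges in $C([-1,1];H^{-\alpha})$ for every $\alpha>\frac12-\theta=2-(2H_0+H_1)$. Multiplying the $k$-th mode by $e^{ik^2t}$ gives $(iii)$, and gives $(iv)$ with $(u-\Psi)_k=e^{ik^2t}z_k$.
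\end{proof}

It remains to prove Proposition \ref{prop:bil}, in Section \ref{sec:det}, and Proposition \ref{prop:sto}, in Section \ref{sec:sto}. Theorem \ref{fail} is proved in the appendix.

\section{Deterministic control of the product}\label{sec:det}

\subsection{One integration by parts}

Young's inequality \cite{Yo} states that, for $\gamma>\frac12$ and $f,g\in C^1(I)$,
\[
\Big|\int_s^t(g(r)-g(s))f'(r)\,dr\Big|\lesssim[f]_\gamma[g]_\gamma|t-s|^{2\gamma}.
\]
If $g(0)=0$, it follows that $[\int_0^\cdot gf']_\gamma\lesssim T^\gamma[f]_\gamma[g]_\gamma$.

\begin{lemma}\label{lem:osc}
Let $f,g\in C^1(I)$ vanish at $0$, with $|f|_*,|g|_*\le1$. For $m\in\Z$, the function $F=\int_0^\cdot e^{imr}f\overline g\,dr$ satisfies
\[
\|F\|_\infty\lesssim T^{2\gamma}\jb m^{\kappa-1},\qquad [F]_\gamma\lesssim T^\gamma\jb m^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
The case $m=0$ follows from \eqref{triv}. For $m\ne0$,
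\[
imF(t)=e^{imt}f(t)\overline{g(t)}-\int_0^t\overline g\;e^{imr}f'\,dr-\int_0^tf\;\overline{e^{-imr}g'}\,dr .
\]
The first term is bounded by $T^{2\gamma}$ and has seminorm $\lesssim T^\gamma|m|^\gamma$. By Young's inequality and \eqref{star}, each integral has seminorm $\lesssim T^\gamma\jb m^\kappa$, hence supremum $\lesssim T^{2\gamma}\jb m^\kappa$. Since $\kappa<\gamma$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bil}}

If $p_1,p_2,p_3\ge0$ have sum $p>1$, then uniformly in $j_1,j_2,j_3\in\Z$,
\begin{equation}\label{sum}
\sum_{j}\prod_{l=1}^3\jb{j-j_l}^{-p_l}\le\sum_j\sum_{l=1}^3\jb{j-j_l}^{-p}\lesssim1 .
\end{equation}
Assume $\|a\|=\|b\|=1$ and $k\ne0$. The first bound of Lemma \ref{lem:osc} gives
\[
\|\cN(a,b)_k\|_\infty\lesssim T^{2\gamma}|k|^{\kappa-1}\sum_j\jb j^{-\rho}\jb{k+j}^{-\vartheta}\lesssim T^{2\gamma}|k|^{\kappa-1-\vartheta}=T^{2\gamma}|k|^{-\rho}.
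\]
Here we used $\jb{k+j}\gtrsim|k|$ for $|j|\le|k|/2$. For the other $j$ we used $\jb j^{-\rho}\lesssim|k|^{-\vartheta}\jb j^{\vartheta-\rho}$ and \eqref{sum}.

The second bound of the lemma gives
\[
|\cN(a,b)_k|_*\lesssim T^\gamma\sup_m\sum_j\jb{m+2kj}^{\gamma-1}\jb{k+j}^{-\vartheta}\jb j^{-\vartheta}.
\]
Let $j_0$ be an integer nearest to $-m/2k$. The term $j=j_0$ is $\lesssim|k|^{-\vartheta}$, because $\jb{k+j}\jb j\gtrsim\jb k$. For $j\ne j_0$ we have $|m+2kj|\ge|k||j-j_0|$. Since $1-\gamma+2\vartheta>1$, \eqref{sum} bounds the sum of these terms by $C|k|^{\gamma-1}\le C|k|^{-\vartheta}$. \qed

\section{Study of the stochastic elements}\label{sec:sto}

\subsection{Covariance estimates}

Let $-1<\nu<1$ and $q>0$, with $q\ne1$ and $\nu+q>1$. Splitting the line at $|\xi|=\jb m/2$ and $|\xi|=2\jb m$ gives
\begin{equation}\label{int}
\int_\R|\xi|^{-\nu}\jb{\xi-m}^{-q}d\xi\lesssim\jb m^{-\nu+\max(1-q,0)} .
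\end{equation}

For $s,t\in[-1,1]$ put
\[
Z_{k,m}(s,t)=\int_s^te^{-imr}\dot B^{(n)}_k(r)\,dr,\qquad g_{s,t}(\xi)=\int_s^te^{i\xi r}dr,\qquad h(\eta)=\int_\T e^{i\eta x}dx .
\]
Then $\psi_k(t)-\psi_k(s)=-iZ_{k,k^2}(s,t)$ and $\overline{Z_{k,m}}=Z_{-k,-m}$. By \eqref{cov},
\begin{equation}\label{covZ}
\E\big[Z_{k,m}(s,t)\overline{Z_{l,m'}(s',t')}\big]=\int_{D_n}g_{s,t}(\xi-m)\overline{g_{s',t'}(\xi-m')}\,h(\eta-k)\overline{h(\eta-l)}\,d\mu .
\end{equation}
Moreover $|h(\eta)|\lesssim\jb\eta^{-1}$, and $|g_{s,t}(\xi)|\lesssim|t-s|^\delta\jb\xi^{\delta-1}$ for $0\le\delta\le1$.

\begin{lemma}\label{lem:cov}
Uniformly in $n$, for $\frac12<\delta<H_0$,
\begin{equation}\label{first}
\|Z_{k,m}(s,t)\|_{L^2(\Omega)}\lesssim|t-s|^\delta\jb m^{\delta-H_0}\jb k^{\frac12-H_1}.
\end{equation}
Also, if $X=\psi_k(t)-\psi_k(s)$ and $Y=\psi_l(t')-\psi_l(s')$, then
\begin{equation}\label{second}
|\E X\overline Y|+|\E XY|\lesssim|t-s|^{1/8}|t'-s'|^{1/8}\jb k^{-\theta}\jb l^{-\theta}\jb{k^2-l^2}^{-1/3}.
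\end{equation}
\end{lemma}

\begin{proof}
For \eqref{first}, apply \eqref{int} in \eqref{covZ}, with $q=2-2\delta$ in $\xi$ and $q=2$ in $\eta$. For \eqref{second}, bound $g$ with $\delta=\frac18$ and use
\[
\jb{\xi-k^2}^{-7/8}\jb{\xi\mp l^2}^{-7/8}\lesssim\jb{k^2-l^2}^{-1/3}\jb{\xi-k^2}^{-13/24}\jb{\xi\mp l^2}^{-13/24}.
\]
Then apply Cauchy--Schwarz and \eqref{int}, with $q=\frac{13}{12}$ in $\xi$ and $q=2$ in $\eta$. This produces the factor $\jb{k^2}^{-\kappa}\jb k^{1/2-H_1}\asymp\jb k^{-\theta}$, and the same factor in $l$.
\end{proof}

\subsection{A convergence criterion}

The approximations are martingales in $n$, so uniform bounds are enough for almost sure convergence.

\begin{lemma}\label{lem:mart}
Let $\iota$ range over a countable set, and let $X^{(n)}_\iota$ be continuous processes on $[-1,1]^d$ with values in the first or second Wiener chaos. Suppose that each $(X^{(n)}_\iota(x))_n$ is a martingale for one fixed filtration, and that
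\[
\|X^{(n)}_\iota(x)-X^{(n)}_\iota(x')\|_{L^2(\Omega)}\le C_\iota|x-x'|^\delta,
\]
where $\delta\le1$ and $(C_\iota)\in\ell^p$ for some $p<\infty$. Then for $0<\delta'<\delta$, the sequence $(X^{(n)})$ is almost surely bounded and Cauchy for the seminorm $\sup_\iota[X_\iota]_{\delta'}$.
\end{lemma}

\begin{proof}
Increase $p$ so that $p\geq2$ and $\delta'\le\delta-2d/p$. On a fixed chaos, the $L^p(\Omega)$ and $L^2(\Omega)$ norms are equivalent \cite[Chapter 5]{Ja}. Hence the quotients
\[
\big(X^{(n)}_\iota(x)-X^{(n)}_\iota(x')\big)/|x-x'|^\delta
\]
form an $L^p(\Omega)$-bounded martingale with values in $L^p_{\iota,x,x'}$. This space is reflexive, so the martingale converges almost surely \cite[Chapter V]{DU}. By the Sobolev embedding $W^{\delta-d/p,p}\subset C^{\delta-2d/p}$, the $L^p_{\iota,x,x'}$ norm of the quotients controls $\sup_\iota[X_\iota]_{\delta'}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sto}}

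Since $(\dot B^{(n)})_n$ has independent centered increments, its linear functionals and their centered products are martingales.

\smallskip\noindent
$(i)$ Choose $\delta\in(\gamma,H_0)$ with $2\delta-1<\theta-\vartheta$, and let
\[
X_{k,m}(t)=\jb k^\vartheta\jb m^{-\kappa}\int_0^te^{imr}\psi_k'\,dr=-i\jb k^\vartheta\jb m^{-\kappa}Z_{k,k^2-m}(0,t).
\]
By \eqref{first} and $\jb{k^2-m}\jb m\gtrsim\jb k^2$, Lemma \ref{lem:mart} applies with
\[
C_{k,m}=C\jb m^{\frac12-\delta}\jb k^{2\delta-1-\theta+\vartheta},
\]
because both exponents are negative. Take $\delta'=\gamma$.

\smallskip\noindent
$(ii)$ Write $V(s,t)-V(s',t)=\sum_{k\ne0}(X_k\overline{Y_k}-\E X_k\overline{Y_k})$, with $X_k=\psi_k(s)-\psi_k(s')$ and $Y_k=\psi_k(t)$. By Wick's formula and \eqref{second}, its second moment is
\[
\sum_{k,l\neq0}\Big(\E X_k\overline{X_l}\;\E\overline{Y_k}Y_l+\E X_kY_l\;\E\overline{Y_kX_l}\Big)
\lesssim|s-s'|^{1/4}\sum_{k,l}\jb k^{-2\theta}\jb l^{-2\theta}\jb{k^2-l^2}^{-2/3}.
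\]
The last sum is $\lesssim\sum_k\jb k^{-4\theta}\sum_l\jb{|k|-|l|}^{-4/3}$, which is finite because $\theta>\frac14$. Since $V(t,s)=\overline{V(s,t)}$ and $V(0,0)=0$, Lemma \ref{lem:mart} gives the claim.

\smallskip\noindent
$(iii)$ For $k\ne0$, an integration by parts gives
\[
k^2\psi_k(t)=\big[e^{-ik^2r}\dot B^{(n)}_k(r)\big]_0^t-\int_0^te^{-ik^2r}\partial_r\dot B^{(n)}_k(r)\,dr .
\]
Thus $\psi^{(n)}\in C(\R;H^2)$, and $A_n\lesssim\|\dot B^{(n)}(0)\|_{L^2}+\int_{-1}^1\|\partial_r\dot B^{(n)}\|_{L^2}dr$. By \eqref{cov},
\[
\E A_n\lesssim\Big(\int_{D_n}\jb\xi^2d\mu\Big)^{1/2}\lesssim2^{n(5-2H_0-H_1)}\le2^{13n/4}.
\]
Hence $\sum_n16^{-n}A_n<\infty$ almost surely. \qed

\medskip
This completes the proof of Theorem \ref{main}.

\appendix

\section{Proof of Theorem \ref{fail}}

We show that the imaginary part of the mean of the remainder obeys a forced Airy equation with a large coefficient of the unstable sign. It can stay bounded only if one explicit random variable is abnormally small.

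\smallskip
\emph{Step 1: the size of the covariance.} Let $k\ne0$ and $s,t\in[0,1]$, and put $w(\xi)=\1_{|\xi|\le4^n}|\xi|^{-2\kappa}$. By \eqref{covZ},
\[
\E\psi_k(s)\overline{\psi_k(t)}=S_k\int_\R w(\xi)\,g_{0,s}(\xi-k^2)\overline{g_{0,t}(\xi-k^2)}\,d\xi ,
\]
where $S_k$ is the integral in $\eta$. We have $0\le S_k\lesssim|k|^{1-2H_1}$ by \eqref{int}. The reverse bound holds for $|k|<2^n$, by integrating over $|\eta-k|\le\frac12$.

If $w(\xi)$ is replaced by $w(k^2)$, the integral equals $2\pi w(k^2)\min(s,t)$ by Plancherel's formula. The error is at most a constant times
\[
\int_\R\frac{|w(\xi)-w(k^2)|}{\jb{\xi-k^2}^2}d\xi\lesssim|k|^{-4\kappa}\big(|k|^{-7/4}+\jb{4^n-k^2}^{-1}\big).
\]
Indeed, the region $|\xi-k^2|>k^2/2$ contributes $O(|k|^{-4\kappa-2})$. On its complement, the mean value theorem for $|\xi|^{-2\kappa}$ gives $O(|k|^{-4\kappa-2}\log\jb k)$, and the jump of $w$ matters only where $|\xi-k^2|\ge|4^n-k^2|$. Therefore
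\begin{equation}\label{asym}
\E\psi_k(s)\overline{\psi_k(t)}=c_k\min(s,t)+O\Big(|k|^{-2\theta}\big(|k|^{-7/4}+\jb{4^n-k^2}^{-1}\big)\Big).
\end{equation}
Here $0\le c_k\lesssim|k|^{-2\theta}\1_{|k|\le2^n}$, and $c_k\asymp|k|^{-2\theta}$ for $|k|<2^n$. The errors are summable in $k$, uniformly in $n$. Set
\[
c=\sum_{k\neq0} c_k\asymp2^{n(1-2\theta)},\qquad\eps=c^{-1/3},\qquad\tau=n^2\eps,\qquad t_n=2\tau .
\]
By Proposition \ref{prop:sto}$(ii)$, almost surely,
\begin{equation}\label{Gamma}
\sum_{k\ne0}\psi_k(s)\overline{\psi_k(t)}=c\min(s,t)+R(s,t),\qquad\sup_n\|R\|_\infty<\infty .
\end{equation}

Fix an outcome for which Proposition \ref{prop:sto} and \eqref{Gamma} hold. Suppose that, for infinitely many $n$, the solution $a$ of \eqref{mild} with $\Lambda=\overline{\psi_0}$ exists on $[0,2\tau]$ and satisfies $|a_0|\le K$ there. In Steps 2--4, $n$ is a large such integer, and constants may depend on $K$ and on the outcome, but not on $n$. Put
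\[
\zeta=a_0-\psi_0=O(1),\qquad y=-\operatorname{Im}\zeta,\qquad G(t)=\sup_{[0,t]}|\zeta'| .
\]

\smallskip
\emph{Step 2: a closed equation for the mean.} Take all norms on $I=[0,t]$, with $t\le2\tau$. Let $a^\flat$ be $a$ with its zero mode replaced by $\psi_0$. For $k\ne0$,
\begin{equation}\label{ak}
a_k=\psi_k+\cN(a,a)_k-i\int_0^\cdot\overline\zeta a_k\,dr,\qquad
\cN(a,a)_k=\cN(a^\flat,a^\flat)_k-i\int_0^\cdot e^{-2ik^2r}\zeta\,\overline{a_{-k}}\,dr .
\end{equation}
Proposition \ref{prop:bil} and \eqref{triv} give $\|a^\flat\|\lesssim1+t^\gamma\|a^\flat\|^2+t\|a^\flat\|$. For fixed $n$ we have $|a_k'|\le C_n\jb k^{-1}$, so $\|a^\flat\|$ is continuous in $t$ and vanishes at $t=0$. Hence $\|a^\flat\|\lesssim1$. It follows that $\|a\|\lesssim1+G$ and, since $\cN(a,a)=\cN(a,a^\flat)$,
\begin{equation}\label{Nb}
\|\cN(a,a)\|_\rho\lesssim t^{2\gamma}(1+G).
\end{equation}

Let $\mathcal E(r)=\exp(-i\int_r^t\overline\zeta)$, and define the measure $\pi=\delta_t-\mathcal E'(r)\,dr$ on $[0,t]$. Solving the first equation of \eqref{ak} as a linear equation for $a_k$ gives
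\[
a_k(t)=\int\big(\psi_k+\cN(a,a)_k\big)\,d\pi .
\]
The measure $\pi$ has bounded total variation, $\pi-\delta_t$ has total variation $O(t^2G)$, and $\pi([r,t])=\mathcal E(r)$. The last identity yields
\[
\iint\min(r,r')\,d\pi(r)\,d\overline\pi(r')=\int_0^t|\mathcal E(r)|^2dr=\int_0^te^{2\int_r^ty}\,dr .
\]
Both $a_k(t)$ and $\int\psi_k\,d\pi$ are $O(t^\gamma)$, uniformly in $k\neq0$. So \eqref{Nb} and \eqref{Gamma} give
\[
\sum_{k\ne0}|a_k(t)|^2=c\int_0^te^{2\int_r^ty}dr+R(t,t)+O\big(t^{3/2}(1+G)\big).
\]
Now $R(t,t)=\sigma(t)+V(t)-ct$. The zero mode of \eqref{mild} reads $i\zeta'=\sum_{k\ne0}|a_k|^2-\sigma+\overline\zeta(\psi_0+\zeta)$, and $\overline\zeta\psi_0=O(t^{3/2}G)$. Setting $U(t)=c\int_0^t(e^{2\int_r^ty}-1)\,dr$, we obtain
\begin{equation}\label{sys}
i\zeta'=U+V+O\big(t^{3/2}(1+G)+|\zeta|^2\big),\qquad U'=qy,\qquad q:=2(U+ct).
\end{equation}
Note that $y'=\operatorname{Re}(i\zeta')$. Since $y=O(1)$ and $\tau\to0$, we also have $|U|\le ct/2$, and so $q\ge ct$.

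\smallskip
\emph{Step 3: $U$ and $G$ are bounded on $[0,\tau]$.} Let $U^*(t)=\sup_{[0,t]}|U|$. Since $|\zeta|^2\lesssim tG$, \eqref{sys} gives $i\zeta'-U=O(1+tG)$. Hence $G\lesssim1+U^*$, and for some constant $C_1\ge1$,
\[
|y'-U|\le C_1+U^*/4\qquad\text{on }[0,2\tau].
\]
Suppose that $|U|$ first reaches $4C_1$ at a time $t_1\le\tau$. The last inequality and the equation $U'=qy$ are invariant under $(U,y)\mapsto(-U,-y)$, so we may assume $U(t_1)>0$. Then $U'(t_1)\ge0$, and so $y(t_1)\ge0$.

Whenever $U=U^*\ge4C_1$ and $y\ge0$, we have $y'\ge U/2>0$, so $y$ and $U$ increase immediately afterwards. These conditions therefore persist up to time $2\tau$. On $[\tau,2\tau]$ we have $q\ge\eps^{-2}$, so $P=U+y/\eps$ satisfies $P'\ge P/(2\eps)$. Thus $P(2\tau)\ge e^{n^2/2}$, which contradicts $P\lesssim c\lesssim2^n$.

So $U$ and $G$ are bounded on $[0,\tau]$. There $\zeta=O(t)$, and \eqref{sys} becomes
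\begin{equation}\label{airy}
y'=U+V+O(t^{3/2}),\qquad U'=2ct\,y+O(t),\qquad y(0)=U(0)=0 .
\end{equation}

\smallskip
\emph{Step 4: a necessary condition.} The Airy function satisfies $\mathrm{Ai}''(x)=x\,\mathrm{Ai}(x)$. For $x\ge0$ it also satisfies $\mathrm{Ai}'<0$ and $|\mathrm{Ai}|+|\mathrm{Ai}'|\lesssim e^{-x}$. Put $\varphi(t)=\mathrm{Ai}(2^{1/3}t/\eps)$, so that $\varphi''=2ct\varphi$. By \eqref{airy},
\[
(y\varphi'-U\varphi)'=V\varphi'+O\big(t^{3/2}|\varphi'|+t|\varphi|\big).
\]
We integrate over $[0,\tau]$. The boundary term is $O(\eps^{-1}e^{-n^2})$, so
\begin{equation}\label{small}
\Xi_n:=\int_0^\tau V(t)\varphi'(t)\,dt=O(\eps^{3/2}).
\end{equation}

\smallskip
\emph{Step 5: the condition fails almost surely.} By Wick's formula,
\[
\E V(s)V(t)=\sum_{k,l\ne0}\Big(|\E\psi_k(s)\overline{\psi_l(t)}|^2+|\E\psi_k(s)\psi_l(t)|^2\Big).
\]
All terms are nonnegative and $\varphi'$ has constant sign. To bound $\E\,\Xi_n^2$ from below, we may therefore keep only $s,t\in[\eps,2\eps]$ and $k=l\in[L,2L]$, where $L=\eps^{-3/5}$. As $\eps\gtrsim2^{-n/6}$, the error in \eqref{asym} is $o(\eps k^{-2\theta})$ in this range. Using $4\theta<2$, we get
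\[
\E\,\Xi_n^2\gtrsim\eps^2L^{1-4\theta}\ge\eps^{13/5}.
\]
The Carbery--Wright inequality \cite{CW} states that a nonzero real Gaussian polynomial $\Xi$ of degree at most two satisfies $\mathbb P(|\Xi|\le\delta\|\Xi\|_{L^2})\le C\delta^{1/2}$. The constant is absolute, so the inequality extends to the second chaos. Hence
\[
\mathbb P\big(|\Xi_n|\le\eps^{7/5}\big)\lesssim\eps^{1/20},
\]
which is summable in $n$. By the Borel--Cantelli lemma, almost surely $|\Xi_n|>\eps^{7/5}$ for all large $n$. This contradicts \eqref{small}. \qed

\begin{remark}\label{rk:gap}
The gap in \cite{DFT} can be seen directly. Apply the operator $\mathcal L^{(n),-}$ of \cite[Proposition 2.11]{DFT} to a smooth, compactly supported function of $t$ alone that equals $1$ on $[-1,1]$. For $|t|\le1$ the result is $-i\int_0^t\psi^{(n)}dr$. At $t=1$, \eqref{asym} shows that the second moment of its $L^2(\T)$ norm is $c/3+O(1)$, which diverges. These Gaussian vectors therefore cannot converge almost surely in $L^2(\T)$, as that proposition would imply.
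\end{remark}

\end{document}
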